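\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\n}{\mathsf n}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quantum capacity below transmissivity one half]{Quantum Capacity below Transmissivity One Half for Every Non-Gaussian Pure Environment}
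\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the channel which mixes one mode of light with a fixed pure environment state at a beam splitter of transmissivity $\lambda$. For a Gaussian environment, its quantum capacity is known to vanish when $\lambda\le 1/2$. We prove the converse: every non-Gaussian pure state of finite energy gives positive capacity on an interval $(1/2-\delta,1/2)$. At $\lambda=1/2$ the capacity vanishes precisely for the centrally symmetric states. The proof uses anti-Wick operators built on the environment state. For a dense class of non-Gaussian states, which includes the single photon and the cat states, we obtain positive capacity on all of $(0,1/2)$. We also confirm a conjecture of Mele, Lami and Giovannetti on Fock environments with many photons.
\end{abstract}

\maketitle

{\bf Keywords}: bosonic channels, quantum capacity, non-Gaussian states, anti-Wick quantization

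{\bf 2020 AMS Mathematics Subject Classification}: 81P47, 81S30, 47B35, 94A17

\section{Introduction and main results}

\subsection{Introduction}

Let $\F$ be the Bargmann space of entire functions $\psi$ with
$$
\|\psi\|^2=\frac1\pi\int_{\C}|\psi(z)|^2e^{-|z|^2}d^2z<\infty .
$$
This is the state space of one mode of light. The annihilation and creation operators are $a=d/dz$ and $a^*=z$. The photon number $\n=a^*a$ has the Fock states $z^n/\sqrt{n!}$ as its eigenvectors. The vectors of finite energy form the space $\D=\Dom\n^{1/2}$, with norm $\|(\n+1)^{1/2}\psi\|$.

Throughout the paper $\sigma$ is a unit vector in $\D$, $\lambda\in(0,1)$, and $\mu=1-\lambda$. A beam splitter of transmissivity $\lambda$, with the environment prepared in the state $\sigma$, is described by the isometry $V:\F\to\F\otimes\F$,
\begin{equation}\label{V}
(V\psi)(x,y)=\psi(\sqrt\lambda\,x+\sqrt\mu\,y)\;\sigma(\sqrt\mu\,x-\sqrt\lambda\,y).
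\end{equation}
The mode $x$ goes to the receiver and the mode $y$ is lost. The resulting channel, called a general attenuator in \cite{LPGH}, and its complementary channel are
$$
\Phi_{\lambda,\sigma}(\rho)=\Tr_y V\rho V^*,\qquad \Phi^c_{\lambda,\sigma}(\rho)=\Tr_x V\rho V^* .
$$
By an \emph{input} we mean an operator $\rho\ge0$ with $\Tr(\n+1)\rho<\infty$. Its coherent information is
$$
I(\lambda,\sigma,\rho)=S(\Phi_{\lambda,\sigma}(\rho))-S(\Phi^c_{\lambda,\sigma}(\rho)),\qquad S(T)=-\Tr T\log T .
$$
Logarithms are natural. Since $I$ is homogeneous of degree one in $\rho$, inputs need not be normalized.

Let $Q(\lambda,\sigma,N)$ be the quantum capacity of $\Phi_{\lambda,\sigma}$ with at most $N$ photons per use on average. By \cite{WQ}, it is the supremum of $k^{-1}$ times the coherent information of $\Phi_{\lambda,\sigma}^{\otimes k}$, taken over $k\ge1$ and over $k$-mode states with mean photon number at most $kN$. Set
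$$
\cP=\{(\lambda,\sigma): I(\lambda,\sigma,\rho)>0\text{ for some input }\rho\}.
$$
Tensoring an input with copies of the vacuum does not change its coherent information. Therefore
\begin{equation}\label{PQ}
(\lambda,\sigma)\in\cP\quad\Longrightarrow\quad Q(\lambda,\sigma,N)>0\ \text{ for every }N>0 .
\end{equation}
We prove positivity of $Q$ by showing that $(\lambda,\sigma)\in\cP$. This is easy when more than half of the light is transmitted.

\begin{proposition}\label{p1}
If $\lambda>1/2$, then $(\lambda,\sigma)\in\cP$ for every $\sigma$.
\end{proposition}

We include the short proof in Section~\ref{s4}; see \cite{Lim} for related capacity bounds.

Let $D(\alpha)=\exp(\alpha a^*-\bar\alpha a)$, $\alpha\in\C$, be the displacement operators, and let $(\Pi\psi)(z)=\psi(-z)$. We call $\sigma$ \emph{Gaussian} if $\sigma(z)=Ce^{bz^2+cz}$, and \emph{symmetric} if $D(\alpha)\sigma$ is even or odd for some $\alpha$. Gaussian states are symmetric. Two obstructions to quantum communication are known (see \cite{CGH} and \cite[Theorem~1]{LPGH}):
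\begin{equation}\label{known}
Q(\lambda,\sigma,N)=0\quad\text{if}\quad
\begin{cases}
\sigma\text{ is Gaussian and }\lambda\le1/2,\ \text{or}\\
\sigma\text{ is symmetric and }\lambda=1/2 .
\end{cases}
\end{equation}
Lami, Plenio, Giovannetti and Holevo \cite{LPGH} discovered that the threshold $1/2$ can be crossed with certain specially chosen non-Gaussian states. Further examples have been found since then (see Subsection~\ref{rel}). The problem of determining all the states which cross the threshold has remained open.

\subsection{Main results}

We solve this problem for pure states of finite energy.

\begin{theorem}\label{t1}
\begin{enumerate}[\rm(i)]
\item If $\sigma$ is not Gaussian, then there is $\delta=\delta(\sigma)>0$ such that $Q(\lambda,\sigma,N)>0$ for all $\lambda\in(1/2-\delta,1/2)$ and $N>0$.
\item If $\sigma$ is not symmetric, then $Q(1/2,\sigma,N)>0$ for all $N>0$.
\end{enumerate}
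\end{theorem}

In view of \eqref{known}, the capacity vanishes for all $\lambda<1/2$ if and only if $\sigma$ is Gaussian. It vanishes at $\lambda=1/2$ if and only if $\sigma$ is symmetric.

For a large class of states we can take $\delta=1/2$. A \emph{Gaussian unitary} is a product of displacement, rotation and squeezing operators. Let $\cE$ be the set of unit vectors which a Gaussian unitary maps to an exponential polynomial
\begin{equation}\label{ep}
\sum_{\alpha\in\Omega}p_\alpha(z)e^{\alpha z},
\end{equation}
where $\Omega\subset\C$ is finite and the $p_\alpha$ are non-zero polynomials. The class $\cE$ contains the states of finite stellar rank \cite{CMG}, in particular the Fock states. It also contains the finite superpositions of equally squeezed coherent states, in particular the cat states.

\begin{theorem}\label{t2}
If $\sigma\in\cE$ is not Gaussian, then $Q(\lambda,\sigma,N)>0$ for all $\lambda\in(0,1/2)$ and $N>0$.
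\end{theorem}

Thus, within $\cE$, the list \eqref{known} of channels with zero capacity is complete. For example, a single photon gives positive capacity at every $\lambda\neq1/2$, and the state $(1+z)/\sqrt2$ gives positive capacity at every $\lambda$. The latter behavior is typical.

\begin{corollary}\label{c1}
For all $\sigma$ in a dense $G_\delta$ subset of $\{\sigma\in\D:\|\sigma\|=1\}$, one has $Q(\lambda,\sigma,N)>0$ for all $\lambda\in(0,1)$ and $N>0$.
\end{corollary}

Our last result is quantitative. Let $\tau_N=(N+1)^{-1}\bigl(N/(N+1)\bigr)^{\n}$ be the thermal state with mean photon number $N$, and let $g(N)=S(\tau_N)$.

\begin{theorem}\label{t3}
Let $\sigma_n=z^n/\sqrt{n!}$. For all $\lambda\in(0,1)$ and $N>0$,
\begin{equation}\label{asym}
\lim_{n\to\infty}n\,I(\lambda,\sigma_n,\tau_N)=\frac{1-2\lambda}{2\lambda(1-\lambda)}\;\frac{N(N+1)(2N^2+2N+1)}{(2N+1)^3}.
\end{equation}
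\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The entanglement-assisted classical capacity at energy $N$ is at least $g(N)+I(\lambda,\sigma_n,\tau_N)$; see \cite{Hol}. By \eqref{asym}, for every $\lambda<1/2$ and all large $n$ it exceeds $g(N)$, the unassisted capacity of the noiseless channel. This was conjectured on numerical grounds by Mele, Lami and Giovannetti \cite{MLG1,MLG2}.
\item Theorems~\ref{t1} and \ref{t2} assert positivity only. They give no lower bound on the rate which is uniform in $\lambda$ or $\sigma$.
\item We do not know whether Theorem~\ref{t2} holds for all non-Gaussian $\sigma\in\D$. Mixed environment states are not treated here.
\end{enumerate}
\end{remark}

\subsection{Method of proof}

Theorem~\ref{t1} follows from an analysis of the balanced beam splitter, which gives the following more precise statement.

\begin{theorem}\label{t4}
\begin{enumerate}[\rm(i)]
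\item If $\sigma$ is not symmetric, then $I(1/2,\sigma,\rho)>0$ for some input $\rho$.
\item If $\sigma$ is symmetric but not Gaussian, then for some input $\rho$,
$$
I(1/2,\sigma,\rho)=0,\qquad \partial_\lambda I(\lambda,\sigma,\rho)\big|_{\lambda=1/2}<0 .
$$
\end{enumerate}
\end{theorem}

The difficulty is that the logarithm of an output cannot be computed for a general $\sigma$. We get around it by using mixtures of coherent states whose weight is a plane wave with a broad envelope. Their outputs are anti-Wick operators with a window that depends on $\sigma$. As the envelope widens, these operators converge to explicit functions of one quadrature, and so do their logarithms. This is shown in Section~\ref{s2}, and Theorem~\ref{t4} is proved in Section~\ref{s3}.

For Theorem~\ref{t2} we construct pure inputs whose two outputs have suitably different kernels, and we apply the logarithmic singularity method of \cite{Sid}. Theorem~\ref{t3} reduces to an entropy expansion for sums of independent random variables. Both proofs are in Section~\ref{s4}.

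\subsection{Interpretation in terms of interference}

Suppose that $\sigma$ is even or odd, and that the sender also transmits $\sigma$. At $\lambda=1/2$ the receiver then detects only even photon numbers, which is a form of the Hong--Ou--Mandel effect \cite{HOM}. Odd photon numbers can be produced in two ways. A perturbation of the input produces an amplitude $X$. A small detuning $t$ of the beam splitter produces an amplitude $tA$.

The vectors $X$ and $A$ have opposite parities under the exchange of the two outputs. In effect, the receiver sees $X+tA$ while the environment sees $X-tA$. The sender controls the sign of $X$, and so can choose whom the interference favors, whatever the sign of $t$. The mechanism fails if $A=0$, and this happens only for Gaussian $\sigma$.

\subsection{Related results}\label{rel}

\subsubsection{Environment-assisted communication}
Capacities with a helper who prepares the environment were introduced in \cite{KMWY}. It was proved in \cite{LPGH} that for each $\lambda$ some state $\sigma(\lambda)$ gives a capacity bounded below by a universal constant. For $\lambda$ close to $1/2$ this state is a particular superposition of $0$ and $1$ photons. For $1/(n+1)\le\lambda\le1/n$, away from $1/2$, it is the Fock state with $n\ge2$ photons. The regime $\lambda=c/n$, $n\to\infty$, was studied further in \cite{MLG1,MLG2}.

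Wang and Jiang \cite{WJ} showed that ideal Gottesman--Kitaev--Preskill states, which have infinite energy, allow perfect transmission at rational $\lambda$. Voss, Li, Wang and Jiang \cite{VLWJ} considered Fock, cat and squeezed cat environments, and found encodings with positive coherent information at some $\lambda<1/2$. All these results concern particular families of states. A discrete analogue, in which stabilizer states play the role of Gaussian states, was studied in \cite{BJ}.

\subsubsection{Logarithmic singularities}
Positivity of the capacity was derived from the $\varepsilon\log\varepsilon$ term of the entropy by Siddhu \cite{Sid}, and the method was developed by Singh and Datta \cite{SD}. Lemma~\ref{l2} below is their criterion, adapted to infinite dimension. Specially constructed input functions have recently been used to prove positivity of the capacity for Gaussian channels in \cite{Gau}. We use a construction in that spirit for the one-photon environment.

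\section{Entropy and generalized anti-Wick operators}\label{s2}

\subsection{Outline of the section}

After listing the symmetries of the channel, we compute the derivative of the entropy (Lemma~\ref{l1}) and its singular behavior at an operator with a kernel (Lemma~\ref{l2}). We then introduce the anti-Wick operators and prove the convergence of their logarithms (Lemma~\ref{l4}). Scalar products are linear in the second argument. Operators on $\F$ act on tensor products through the first factor.

\subsection{Symmetries of the channel}\label{sym}

Write $V\psi=U(\psi\otimes\sigma)$, where $U$ is the unitary change of variables in \eqref{V}. It preserves the total photon number, and
\begin{equation}\label{UD}
U^*D(\xi)U=D(\sqrt\lambda\,\xi)\otimes D(\sqrt\mu\,\xi).
\end{equation}
Set $\chi_\rho(\xi)=\Tr\rho D(\xi)$ and $\chi_\sigma(\xi)=\ip{\sigma}{D(\xi)\sigma}$. Then
\begin{equation}\label{chi}
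\chi_{\Phi_{\lambda,\sigma}(\rho)}(\xi)=\chi_\rho(\sqrt\lambda\,\xi)\,\chi_\sigma(\sqrt\mu\,\xi).
\end{equation}
It is also clear from \eqref{V} that
\begin{equation}\label{par}
\Phi^c_{\lambda,\sigma}=\Phi_{\mu,\Pi\sigma},\qquad \Phi_{\lambda,\sigma}(\Pi\rho\Pi)=\Pi\,\Phi_{\lambda,\Pi\sigma}(\rho)\,\Pi .
\end{equation}
Displacing $\sigma$ only displaces the two outputs. If $G$ is a rotation or a squeezing operator, then $G\otimes G$ commutes with $U$. Gaussian unitaries preserve $\D$. Hence, applying a Gaussian unitary to $\sigma$ does not affect whether $(\lambda,\sigma)\in\cP$.

\subsection{The derivative of the entropy}

Let $\K$ be a separable Hilbert space. For $v\in\F\otimes\K$ put $T_v=\Tr_\K\pr v$, and set
$$
\mathcal B_M=\{v:\|(\n+1)^{1/2}v\|^2\le M\},\qquad \Lambda(v)=(\log T_v)\,v .
$$
The vector $v$ has no component in $\Ker T_v\otimes\K$. If $v=\sum_j\sqrt{s_j}\,e_j\otimes f_j$ is its Schmidt decomposition, then
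\begin{equation}\label{Schmidt}
\Lambda(v)=\sum_j\sqrt{s_j}\,(\log s_j)\,e_j\otimes f_j .
\end{equation}

\begin{lemma}\label{l1}
The maps $v\mapsto S(T_v)$ and $v\mapsto\Lambda(v)$ are continuous on $\mathcal B_M$ in the norm of $\F\otimes\K$. For $v,v'\in\mathcal B_M$ and $v_t=v+t(v'-v)$,
\begin{equation}\label{int}
S(T_{v'})-S(T_v)=-2\re\int_0^1\ip{v'-v}{\Lambda(v_t)+v_t}\,dt .
\end{equation}
In particular, along any differentiable curve in $\mathcal B_M$,
\begin{equation}\label{der}
\frac{d}{dt}S(T_v)=-2\re\ip{\dot v}{\Lambda(v)+v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s_1\ge s_2\ge\dots$ be the eigenvalues of $T_v$. The min-max principle gives $\sum_j js_j\le M$, whence $s_j\le2Mj^{-2}$.

For $0\le\varepsilon\le1$ let $h_\varepsilon(s)=-s\log(s+\varepsilon)$. If $\varepsilon>0$, this function is analytic near $[0,\infty)$ and vanishes at $0$. So $v\mapsto\Tr h_\varepsilon(T_v)$ is of class $C^1$, with differential $w\mapsto2\re\ip{w}{h_\varepsilon'(T_v)v}$.

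As $\varepsilon\to0$, the functions $|h_\varepsilon(s)-h_0(s)|$ and $s|h'_\varepsilon(s)-h'_0(s)|^2$ tend to zero uniformly on $(0,M]$. They are also bounded there by $Cs^{2/3}$. Since $\sum j^{-4/3}<\infty$, it follows that
$$
\Tr h_\varepsilon(T_v)\to S(T_v),\qquad h_\varepsilon'(T_v)v\to-\Lambda(v)-v,
$$
uniformly on the convex set $\mathcal B_M$. This proves the continuity and \eqref{int}, and these two statements imply \eqref{der}.
\end{proof}

Every input has the form $T_u$ with $u\in\mathcal B_M$ for some $M$, and then $\Phi_{\lambda,\sigma}(T_u)=T_{Vu}$. The vector $Vu$ depends continuously on $(\lambda,\sigma)$ and has locally bounded energy. By Lemma~\ref{l1} and \eqref{par}, $I(\lambda,\sigma,\rho)$ is continuous in $(\lambda,\sigma)$. Hence
\begin{equation}\label{open}
\cP\text{ is open in }(0,1)\times\{\sigma\in\D:\|\sigma\|=1\}.
\end{equation}

\subsection{Logarithmic singularities}

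For $v\in\F\otimes\F$, let $\cR_1(v)$ and $\cR_2(v)$ be the closed ranges of $\Tr_y\pr v$ and $\Tr_x\pr v$. These two spaces have the same dimension.

\begin{lemma}\label{l2}
Let $\psi,\varphi\in\D$, and let $P_j$ be the orthogonal projection onto $\cR_j(V\psi)^\perp$. If
\begin{equation}\label{crit}
\|(P_1\otimes1)V\varphi\|>\|(1\otimes P_2)V\varphi\|,
\end{equation}
then $(\lambda,\sigma)\in\cP$.
\end{lemma}

\begin{proof}
Let $v,w\in\mathcal B_M$ with $\|w\|\le1$. Write $T=T_v$, $W=T_w$, and let $P$ be the projection onto $\Ker T$. We claim that
\begin{equation}\label{sing}
\lim_{\varepsilon\downarrow0}\frac{S(T+\varepsilon W)-S(T)}{\varepsilon\log(1/\varepsilon)}=\|Pw\|^2 .
\end{equation}
Apply \eqref{int} to $v\oplus0$ and $v\oplus\sqrt\varepsilon\,w$, and use the operator monotonicity of the logarithm:
\begin{align*}
S(T+\varepsilon W)-S(T)&=-\int_0^\varepsilon\ip{w}{(\log(T+sW)+1)w}\,ds\\
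&\ge-\int_0^\varepsilon\ip{w}{(\log(T+s)+1)w}\,ds
\ \ge\ \|Pw\|^2\,\varepsilon\log(1/\varepsilon)-C\varepsilon .
\end{align*}
For the opposite bound, let $E$ be the spectral projection of $T$ for $[\eta,\infty)$, where $\eta>0$, and let $E'=1-E$. Passing to the block diagonal part increases the entropy, and $S(X+Y)\le S(X)+S(Y)$ for $X,Y\ge0$; see \cite{Weh}. Thus
$$
S(T+\varepsilon W)\le S(ET+\varepsilon EWE)+S(E'T)+S(\varepsilon E'WE').
$$
The first term equals $S(ET)+O(\varepsilon)$, because $T$ is invertible on the finite-dimensional range of $E$. The last term equals $\|E'w\|^2\varepsilon\log(1/\varepsilon)+\varepsilon S(E'WE')$. Here $S(E'WE')$ is finite, since the eigenvalues of $E'WE'$ do not exceed those of $W$. Letting $\varepsilon\to0$ and then $\eta\to0$, we obtain \eqref{sing}.

Now apply \eqref{sing} to both outputs of $\rho_\varepsilon=\pr\psi+\varepsilon\pr\varphi$. Since $\rho_0$ has zero coherent information, \eqref{crit} gives $I(\lambda,\sigma,\rho_\varepsilon)>0$ for small $\varepsilon>0$.
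\end{proof}

\subsection{Generalized anti-Wick operators}

Let $\omega$ be an input of trace one. For a bounded function $f$ on $\C$, define
$$
\Op_\omega(f)=\frac1\pi\int_\C f(\alpha)\,D(\alpha)\omega D(\alpha)^*\,d^2\alpha
$$
in the weak sense. These are the operators with contravariant symbols of Berezin \cite{Ber}. General windows $\omega$ are treated in \cite{Wer}, and Fock state windows in \cite[Section~2]{PRV}. The vacuum $\omega_0=\pr1$ gives the usual anti-Wick quantization.

Recall that $\pi^{-1}\int D(\alpha)CD(\alpha)^*d^2\alpha=(\Tr C)\,1$ for every trace class $C$. Thus $\ip{u}{\Op_\omega(f)u}=\int f\,dm_u$, where $m_u$ is a positive measure of mass $\|u\|^2$. Put $e_\xi(\alpha)=\exp(\xi\bar\alpha-\bar\xi\alpha)$, so that $D(\alpha)^*D(\xi)D(\alpha)=e_\xi(\alpha)D(\xi)$.

\begin{lemma}\label{l3}
\begin{enumerate}[\rm(i)]
\item $\Op_\omega(e_\xi)=\chi_\omega(-\xi)D(\xi)$.
\item $\int|\alpha|^2dm_u\le C_\omega\|(\n+1)^{1/2}u\|^2$ for $u\in\D$.
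\item If $f>0$ and $K=\Op_\omega(f)$, then
$$
\pr u\le\Bigl(\int f^{-1}dm_u\Bigr)K,\qquad \|K^{-1/6}u\|^2\le\int f^{-1/3}dm_u ,
$$
whenever the respective integral is finite.
\item If $f$ is integrable and $\omega=\Phi_{\lambda,\sigma}(\omega_0)$, then
$$
\Phi_{\lambda,\sigma}(\Op_{\omega_0}(f))=\lambda^{-1}\Op_\omega\bigl(f(\cdot/\sqrt\lambda)\bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $D(-\xi)\Op_\omega(e_\xi)=\pi^{-1}\int D(\alpha)D(-\xi)\omega D(\alpha)^*d^2\alpha=\chi_\omega(-\xi)\,1$.

(ii) For $\phi\in\D$ we have $\alpha\ip{u}{D(\alpha)\phi}=\ip{a^*u}{D(\alpha)\phi}-\ip{u}{D(\alpha)a\phi}$. The norm of this function in $L^2(\pi^{-1}d^2\alpha)$ is at most $\|a^*u\|\|\phi\|+\|u\|\|a\phi\|$. Square and sum over an eigenbasis of $\omega$.

(iii) For $s\ge0$, the Cauchy--Schwarz inequality gives
$$
|\ip uv|^2=|\ip{u}{\Op_\omega(1)v}|^2\le\ip{v}{(K+s)v}\int(f+s)^{-1}dm_u .
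$$
The case $s=0$ is the first claim. For $s>0$, taking $v=(K+s)^{-1}u$ yields $\ip{u}{(K+s)^{-1}u}\le\int(f+s)^{-1}dm_u$. Integration against $s^{-1/3}ds$ gives the second claim.

(iv) By \eqref{chi}, displacing the input by $\alpha$ displaces the output by $\sqrt\lambda\,\alpha$.
\end{proof}

\subsection{Logarithms of anti-Wick operators}

For $\xi\in\C\setminus\{0\}$, $0<b\le1/2$ and $R\ge1$, set
\begin{equation}\label{fR}
f=1+b\re e_\xi,\qquad f_R(\alpha)=f(\alpha)\,(1+|\alpha|^2/R)^{-3}.
\end{equation}

\begin{lemma}\label{l4}
Let $K_R=\Op_\omega(f_R)$ and $K=\Op_\omega(f)$. Then $(\log K_R)v\to(\log K)v$ in norm as $R\to\infty$, for every $v\in\mathcal B_M$.
\end{lemma}

\begin{proof}
We have $0\le K_R\le K$ and $1/2\le K\le3/2$. By dominated convergence, $\ip{u}{(K-K_R)u}\to0$ for all $u$, so $K_R\to K$ strongly. Since $f_R^{-1/3}\le2(1+|\alpha|^2)$, Lemma~\ref{l3}(ii),(iii) shows that $\sup_R\|K_R^{-1/6}v\|<\infty$.

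For $0<\eta<1/2$ let $\ell_\eta(s)=\log\max(s,\eta)$. Then $\ell_\eta(K_R)\to\log K$ strongly. Moreover,
$$
\|(\log K_R-\ell_\eta(K_R))v\|\le\|K_R^{-1/6}v\|\,\sup_{0<s<\eta}s^{1/6}|\log s|,
$$
which tends to zero with $\eta$, uniformly in $R$.
\end{proof}

\section{Analysis of the balanced beam splitter and proof of Theorem~\ref{t1}}\label{s3}

\subsection{The test inputs}\label{test}

In this section $V$ refers to $\lambda=1/2$ unless another value is indicated. After a displacement, we may assume that $\ip{\sigma}{a\sigma}=0$. Then $\sigma$ is symmetric if and only if $\Pi\sigma=\pm\sigma$, that is, if and only if $\chi_\sigma$ is real.

Let $\omega_+=\Phi_{1/2,\sigma}(\omega_0)$ and $\omega_-=\Phi^c_{1/2,\sigma}(\omega_0)$. By \eqref{chi} and \eqref{par}, their characteristic functions are $\chi$ and $\overline\chi$, where
$$
\chi(\xi)=e^{-|\xi|^2/4}\chi_\sigma(\xi/\sqrt2).
$$
With $f$ and $f_R$ as in \eqref{fR}, define
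$$
\rho_R=\tfrac12\Op_{\omega_0}\bigl(f_R(\cdot/\sqrt2)\bigr),\qquad K_R^\pm=\Op_{\omega_\pm}(f_R),\qquad K^\pm=\Op_{\omega_\pm}(f).
$$
Since $(1+|\alpha|^2)f_R$ is integrable, $\rho_R$ is an input. It commutes with $\Pi$, because $f_R$ is even. By Lemma~\ref{l3}(iv), its two outputs are $K_R^+$ and $K^-_R$. Writing $\chi(\xi)=|\chi(\xi)|e^{i\theta}$, we get from Lemma~\ref{l3}(i)
\begin{equation}\label{Kpm}
K^\pm=1+\tfrac b2|\chi(\xi)|\bigl(e^{\mp i\theta}D(\xi)+e^{\pm i\theta}D(-\xi)\bigr).
\end{equation}

Suppose that $\psi$ is a polynomial or a coherent state. For the window $\omega_0$, the measure $m_\psi$ then has Gaussian decay. By Lemma~\ref{l3}(iii), after multiplying $\psi$ by a small positive constant we can write
\begin{equation}\label{split}
\rho_R=\pr\psi+T_u,\qquad u\in\mathcal B_M .
\end{equation}

\subsection{Proof of Theorem~\ref{t4}(i)}

By \eqref{par}, $I(1/2,\sigma,\Pi\rho\Pi)=-I(1/2,\sigma,\rho)$. It is therefore enough to prove that $\sigma$ is symmetric if $I(1/2,\sigma,\rho)=0$ for all inputs $\rho$. Assume that this holds.

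Let $\psi$ in \eqref{split} be a multiple of $D(\sqrt2\beta)1$, where $\beta\in\C$. The two outputs of $\pr\psi$ are the same multiple of $D(\beta)\omega_\pm D(\beta)^*$. Use \eqref{der} to differentiate the coherent information of $(1+t)^2\pr\psi+T_u$ at $t=0$. This gives
$$
\Tr\bigl(D(\beta)\omega_+D(\beta)^*\log K_R^+\bigr)=\Tr\bigl(D(\beta)\omega_-D(\beta)^*\log K_R^-\bigr).
$$
By Lemma~\ref{l4}, the same identity holds with $K^\pm$ in place of $K_R^\pm$.

Let $\chi(\xi)\ne0$. Then $1+b|\chi(\xi)|\cos t=C|1+re^{it}|^2$ with $0<r<1$. The Fourier coefficients of the logarithm of this function are $\gamma_k=-(-r)^{|k|}/|k|$ for $k\neq0$, and none of them vanishes. By \eqref{Kpm}, $\log K^\pm=\sum_{k\in\Z}\gamma_ke^{\mp ik\theta}D(k\xi)$. Our identity becomes
$$
\sum_{k\in\Z}\gamma_k\,e^{-ik\theta}\chi(k\xi)\,e_\xi(\beta)^k=\sum_{k\in\Z}\gamma_k\,e^{ik\theta}\overline{\chi(k\xi)}\,e_\xi(\beta)^k .
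$$
As $\beta$ varies, $e_\xi(\beta)$ covers the unit circle. Hence $e^{-ik\theta}\chi(k\xi)$ is real for every $k\geq1$.

It follows that $\chi_\sigma(\zeta)\,\overline{\chi_\sigma(\zeta/k)}^{\,k}$ is real for every $\zeta\in\C$ and all large $k$. Since $\sigma\in\D$ and $\ip\sigma{a\sigma}=0$, we have $\chi_\sigma(\zeta/k)=1+O(k^{-2})$. Letting $k\to\infty$, we find that $\chi_\sigma$ is real. \qed

\subsection{Detuning of the beam splitter}

From now on, until the end of the proof of Theorem~\ref{t4}, we assume that $\Pi\sigma=\varsigma\sigma$ with $\varsigma=\pm1$. Then $\chi$ is real, and we write $K_R$, $K$ for $K_R^+$, $K^+$.

Put $\lambda=\cos^2\vartheta$, and let a dot denote the derivative in $\vartheta$ at $\pi/4$. The arguments of $\psi$ and $\sigma$ in \eqref{V} are
$$
z=x\cos\vartheta+y\sin\vartheta,\qquad w=x\sin\vartheta-y\cos\vartheta .
$$
A change of $\vartheta$ is a rotation of $(z,w)$ with generator $z\partial_w-w\partial_z$. The domain of this generator contains $\psi\otimes\sigma$ whenever $\psi\in\D$. Thus $V\psi$ is differentiable in $\vartheta$, and
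\begin{equation}\label{Vdot}
\dot V\psi=U(a^*\psi\otimes a\sigma-a\psi\otimes a^*\sigma).
\end{equation}
The same holds for vectors in $\mathcal B_M$. Set $A=\dot V\sigma$.

Let $J$ be the exchange $x\leftrightarrow y$. At $\vartheta=\pi/4$ it acts as $(z,w)\mapsto(z,-w)$, while the reflection $x\mapsto-x$ acts as $(z,w)\mapsto(-w,-z)$. The vectors $a\sigma$ and $a^*\sigma$ have parity $-\varsigma$. Hence, for all $\psi\in\D$,
\begin{gather}
JV\psi=\varsigma V\psi,\qquad J\dot V\psi=-\varsigma\dot V\psi,\label{J}\\
\Pi V\sigma=V\sigma,\qquad \Pi A=-A .\label{HOM}
\end{gather}
According to our convention, $\Pi$ in \eqref{HOM} acts on the variable $x$ only.

\begin{lemma}\label{l5}
If $\sigma$ is not Gaussian, then there are $\xi$, $b$, $R$ and a polynomial $\psi$ of parity $\varsigma$ such that $\ip{A}{(\log K_R)V\psi}\ne0$.
\end{lemma}

\begin{proof}
Suppose that all these scalar products vanish. By Lemma~\ref{l4}, we also have $\ip{A}{(\log K)V\psi}=0$. Differentiate this in $b$ at $b=0$, using \eqref{Kpm}. Since $\chi(\xi)\ne0$ for small $\xi$, we obtain
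\begin{equation}\label{AD}
\ip{A}{(D(\xi)+D(-\xi))V\psi}=0\qquad\text{for small }\xi .
\end{equation}
Introduce the quadratures $q=a+a^*$ and $p=i(a^*-a)$. By \eqref{Vdot},
$$
A=\tfrac i2\,U(q\sigma\otimes p\sigma-p\sigma\otimes q\sigma).
$$
Take $\xi=i\sqrt2\,t$ with $t$ real. By \eqref{UD}, $U^*D(\pm\xi)U=e^{\pm itq}\otimes e^{\pm itq}$. If $\phi\in\F$ has parity $-\varsigma$ and $\phi'\in\D$ has parity $\varsigma$, then
$$
\ip{\phi}{e^{\pm itq}\phi'}=\pm it\ip{\phi}{q\phi'}+o(t).
$$
Dividing \eqref{AD} by $t^2$ and letting $t\to0$, we get
$$
\ip{q\sigma}{q\psi}\ip{p\sigma}{q\sigma}=\ip{p\sigma}{q\psi}\,\|q\sigma\|^2 .
$$
So there is $c\in\C$, independent of $\psi$, such that $p\sigma-cq\sigma$ is orthogonal to $q\psi$. This holds for all polynomials $\psi$ of parity $\varsigma$, and it is automatic for those of parity $-\varsigma$.

The polynomials form a core for the self-adjoint operator $q$, which has no kernel. Hence $p\sigma=cq\sigma$, that is, $(i+c)\sigma'=(i-c)z\sigma$. Here $c\ne-i$, since $\sigma\neq0$. Solving this equation, we see that $\sigma$ is Gaussian.
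\end{proof}

\subsection{Proof of Theorem~\ref{t4}(ii)}

Fix $\xi$, $b$, $R$ and $\psi$ as in Lemma~\ref{l5}. Multiplying $\psi$ by a constant, we arrange that \eqref{split} holds and that
$$
\kappa:=-\ip{A}{(\log K_R)V\psi}>0 .
$$
For $0<r\le1$ consider the input
$$
\rho^{(r)}=\pr{\sigma+r\psi}+r^2T_u=\pr\sigma+r\bigl(|\sigma\rangle\langle\psi|+|\psi\rangle\langle\sigma|\bigr)+r^2\rho_R .
$$
Its output is $T_v$, where $v=V(\sigma+r\psi)\oplus rVu$. The energy of $v$ is bounded uniformly in $r$ and $\vartheta$, and its norm does not depend on $\vartheta$. By \eqref{der},
\begin{equation}\label{two}
\frac{d}{d\vartheta}S(T_v)\Big|_{\vartheta=\pi/4}=-2\re\ip{A\oplus0}{\Lambda(v)}-2r\re\ip{\dot V\psi\oplus\dot Vu}{\Lambda(v)}.
\end{equation}
We evaluate the two scalar products at $\vartheta=\pi/4$.

The input $\rho^{(r)}$ commutes with $\Pi$, and by \eqref{par} so does $T_v$. By \eqref{HOM}, $V\sigma$ has no component which is odd in $x$. Therefore $T_v=r^2K_R$ on the odd subspace of $\F$. The vector $A$ is odd in $x$, and $\ip{A}{V\psi}=0$ by \eqref{J}. It follows that
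$$
\ip{A\oplus0}{\Lambda(v)}=r\ip{A}{(\log r^2+\log K_R)V\psi}=-r\kappa .
$$

As $r\to0$, Lemma~\ref{l1} gives $\Lambda(v)\to\Lambda(V\sigma)\oplus0$. Formula \eqref{Schmidt} shows that $\Lambda$ commutes with $J$ and with multiplication by $\varsigma$. Hence $J\Lambda(V\sigma)=\varsigma\Lambda(V\sigma)$, and $\ip{\dot V\psi}{\Lambda(V\sigma)}=0$ by \eqref{J}. Thus the second scalar product in \eqref{two} tends to zero.

The right-hand side of \eqref{two} is therefore $2r\kappa+o(r)$. Fix $r$ for which it is positive. By \eqref{par}, $\Phi^c_{\lambda,\sigma}=\Phi_{1-\lambda,\sigma}$, so
$$
I(\cos^2\vartheta,\sigma,\rho^{(r)})=S(T_{v(\vartheta)})-S(T_{v(\pi/2-\vartheta)}).
$$
This function vanishes at $\vartheta=\pi/4$ and has a positive derivative there. Since $\lambda$ decreases with $\vartheta$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{t1}}

If $\sigma$ is not symmetric, then $(1/2,\sigma)\in\cP$ by Theorem~\ref{t4}(i). By \eqref{open}, $(\lambda,\sigma)\in\cP$ for all $\lambda$ close to $1/2$. If $\sigma$ is symmetric but not Gaussian, Theorem~\ref{t4}(ii) gives $(\lambda,\sigma)\in\cP$ on an interval $(1/2-\delta,1/2)$. In both cases \eqref{PQ} completes the proof. \qed

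\section{Proof of Proposition~\ref{p1} and Theorems~\ref{t2} and \ref{t3}}\label{s4}

\subsection{Proof of Proposition~\ref{p1}}

We have $\tau_N=\Op_{\omega_0}(N^{-1}e^{-|\alpha|^2/N})$. By Lemma~\ref{l3}(iv), $\Phi_{\lambda,\sigma}(\tau_N)=\Op_\omega(f)$ with $f=(\lambda N)^{-1}e^{-|\alpha|^2/(\lambda N)}$. Berezin's inequality \cite{Ber}, which is Jensen's inequality for the measures $m_u$ summed over an eigenbasis, gives
$$
S(\Phi_{\lambda,\sigma}(\tau_N))\ge-\frac1\pi\int f\log f\,d^2\alpha=1+\log(\lambda N).
$$
The state $\Phi^c_{\lambda,\sigma}(\tau_N)$ has mean photon number $\mu N+O(1)$. Thermal states maximize the entropy at given energy, so its entropy is at most $g(\mu N+O(1))=1+\log(\mu N)+o(1)$. Hence
$$
\liminf_{N\to\infty}I(\lambda,\sigma,\tau_N)\ge\log(\lambda/\mu)>0 .
$$
This proves the proposition. \qed

\subsection{Proof of Theorem~\ref{t2}}

Let $\lambda<1/2$. By Subsection~\ref{sym}, we may assume that $\sigma$ has the form \eqref{ep}. If $\Omega$ is a single point, a displacement turns $\sigma$ into a polynomial. Its degree $n$ is at least one, because $\sigma$ is not Gaussian. In each of the following cases we find $\psi$ and $\varphi$ which satisfy \eqref{crit}. This condition does not depend on the normalization of $\sigma$.

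\medskip
\emph{Case 1: $\Omega$ has at least two points.}
Choose distinct $\alpha_1,\alpha_2\in\Omega$ at minimal distance. Put $d=\alpha_1-\alpha_2$ and $\beta=\sqrt{\lambda/\mu}\,d$, and let
$$
v_0=V1=\sigma(\sqrt\mu\,x-\sqrt\lambda\,y),\qquad v_1=Ve^{\beta z}=e^{\sqrt\lambda\beta x+\sqrt\mu\beta y}\,v_0 .
$$
The spaces $\cR_1(v_0)$ and $\cR_2(v_0)$ are spanned by the translates of $\sigma(\sqrt\mu\,\cdot)$ and of $\sigma(-\sqrt\lambda\,\cdot)$. They have the same finite dimension $k$. The spaces $\cR_1(v_1)$ and $\cR_2(v_1)$ are obtained from them by multiplication by $e^{\sqrt\lambda\beta x}$ and $e^{\sqrt\mu\beta y}$.

The exponents which occur in $\cR_1(v_0)$ and $\cR_1(v_1)$ form the sets $\sqrt\mu\,\Omega$ and $\sqrt\mu\,(\Omega+\lambda d/\mu)$. These sets are disjoint, since $0<\lambda|d|/\mu<|d|$. Thus $\cR_1(v_0)\cap\cR_1(v_1)=0$, and consequently
$$
\cR_2(v_0+v_1)=\cR_2(v_0)+\cR_2(v_1).
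$$
The space $\cR_2(v_0)$ contains $e^{-\sqrt\lambda\alpha y}$ for every $\alpha\in\Omega$. Since $\sqrt\mu\,\beta=\sqrt\lambda\,d$, the function $e^{-\sqrt\lambda\alpha_2y}$ lies in $\cR_2(v_0)\cap\cR_2(v_1)$. Therefore
$$
\dim\cR_1(v_0+v_1)=\dim\cR_2(v_0+v_1)<2k .
$$
So $\cR_1(v_0+v_1)$ cannot contain both $\cR_1(v_0)$ and $\cR_1(v_1)$. Take $\psi=1+e^{\beta z}$. For one of the vectors $\varphi=1$, $\varphi=e^{\beta z}$, the left-hand side of \eqref{crit} is positive. The right-hand side vanishes for both.

\medskip
\emph{Case 2: $\sigma$ is a polynomial of degree $n\ge2$.}
Take $\psi=1$ and $\varphi=z$. Both spaces $\cR_j(V\psi)$ consist of the polynomials of degree at most $n$. Let $c_n$ be the leading coefficient of $\sigma$. In
$$
V\varphi=(\sqrt\lambda\,x+\sqrt\mu\,y)\,\sigma(\sqrt\mu\,x-\sqrt\lambda\,y),
$$
the projections $P_1\otimes1$ and $1\otimes P_2$ select the terms in $x^{n+1}$ and $y^{n+1}$. The squares of the two sides of \eqref{crit} are thus
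$$
(n+1)!\,|c_n|^2\lambda\mu^n\qquad\text{and}\qquad(n+1)!\,|c_n|^2\mu\lambda^n .
$$
The first is larger, because $\mu>\lambda$ and $n\ge2$.

\medskip
\emph{Case 3: $\sigma=z+c$, and $1/\lambda=k+1$ is an integer.}
Here $k\ge2$. Take $\psi=(c-z/\sqrt k)^k$ and $\varphi=1$. In the variables $s=\sqrt\mu\,x$ and $t=c-\sqrt\lambda\,y$, we have $V\varphi=t+s$ and
$$
V\psi=(t-s/k)^k(t+s)=t^{k+1}+\sum_{j=1}^{k+1}(-k)^{-j}\binom{k}{j-1}\frac{(k+1)(1-j)}{j}\,s^jt^{k+1-j}.
$$
The only coefficient which vanishes is the one with $j=1$. Hence $x$ is orthogonal to $\cR_1(V\psi)$, while $1$ and $t$ belong to $\cR_2(V\psi)$. So the left-hand side of \eqref{crit} is positive and the right-hand side is zero.

\medskip
\emph{Case 4: $\sigma=z+c$, and $1/\lambda$ is not an integer.}
For $s\notin\{-1,-2,\dots\}$, let $m_s=(1-\beta^2)_+^s$ be the distribution on $\mathbb R$ defined by analytic continuation in $s$. It is supported in $[-1,1]$, and it coincides with the function $(1-\beta^2)^s$ on $(-1,1)$. By analytic continuation,
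\begin{equation}\label{ms}
(1-\beta^2)m_s=m_{s+1},\qquad m_{s+1}'=-2(s+1)\beta\,m_s .
\end{equation}
Put $\gamma=c\sqrt{\lambda\mu}$ and $m=e^{-\gamma\beta/\lambda}m_{-1/\lambda}$, and define
$$
\psi(z)=\int e^{\beta z}\,m(\beta)\,d\beta,
$$
where the integral denotes the action of the distribution. This function has exponential type, so $\psi\in\D$. We have
$$
V\psi=(\sqrt\mu\,x-\sqrt\lambda\,y+c)\int e^{\beta(\sqrt\lambda x+\sqrt\mu y)}\,m(\beta)\,d\beta .
$$

For $u\in\F$, the function $u^\#(\zeta)=\ip{u}{e^{\zeta z}}=\overline{u(\bar\zeta)}$ is entire. Take the scalar product of $V\psi$ with $u$ in the variable $x$, and integrate by parts in $\beta$. With $h(\beta)=u^\#(\sqrt\lambda\,\beta)$, the result is
$$
(\lambda\mu)^{-1/2}\int e^{\sqrt\mu\beta y}\bigl(\mu h'm+\lambda(hm)'+\gamma hm\bigr)\,d\beta .
$$
By \eqref{ms}, the bracket vanishes for $h=1-\beta^2$. Thus $u=1-x^2/\lambda$ is orthogonal to $\cR_1(V\psi)$.

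Next, let $u\perp\cR_2(V\psi)$, and put $h(\beta)=u^\#(\sqrt\mu\,\beta)$. The same computation in the variable $y$ shows that the compactly supported distribution
$$
\lambda h'm+\mu(hm)'-\gamma hm
$$
has zero Laplace transform, and so it vanishes. On $(-1,1)$ this is a differential equation for $h$, with solution
$$
h(\beta)=Ce^{\gamma\beta/\lambda}(1-\beta^2)^{\mu/\lambda}.
$$
But $h$ is entire, and $\mu/\lambda=1/\lambda-1$ is not an integer. Hence $C=0$ and $u=0$, that is, $P_2=0$.

Finally, take $\varphi=1$. The scalar product of $V\varphi$ with $1-x^2/\lambda$ in the variable $x$ is $c-\sqrt\lambda\,y\neq0$. So \eqref{crit} holds.

In all four cases, the theorem follows from Lemma~\ref{l2} and \eqref{PQ}. \qed

\subsection{Proof of Corollary~\ref{c1}}

For $k\ge3$, let $\mathcal O_k$ be the set of $\sigma$ such that $(\lambda,\sigma)\in\cP$ for all $\lambda\in[1/k,1-1/k]$. By \eqref{open} and compactness, $\mathcal O_k$ is open.

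A polynomial which is neither even nor odd is not symmetric. Indeed, $D(\alpha)$ maps it to a polynomial times $e^{\alpha z}$, which has no definite parity if $\alpha\ne0$. By Proposition~\ref{p1}, Theorem~\ref{t4}(i) and the proof of Theorem~\ref{t2}, every normalized polynomial of this kind lies in $\bigcap_k\mathcal O_k$. These polynomials are dense among the unit vectors of $\D$. \qed

\subsection{Proof of Theorem~\ref{t3}}

Put $\nu=\lambda N$ and $M=N(N+1)$. The state $\Phi_{\lambda,\sigma_n}(\tau_N)$ is diagonal in the Fock basis; its eigenvalues $p_j$ were computed in \cite{MLG2}. We use their generating function, which is derived in the Appendix:
\begin{equation}\label{gf}
\sum_{j\ge0}p_j(1+w)^j=\frac1{1-\nu w}\left(\frac{1+(\mu-\nu)w}{1-\nu w}\right)^{n}.
\end{equation}
Thus $(p_j)$ is the law of $Z_n=Y+X_1+\dots+X_n$, with independent summands. The variable $Y$ is geometric with mean $\nu$. The $X_i$ have the common law
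$$
\mathbb P(X=0)=1-\frac{\mu}{1+\nu},\qquad \mathbb P(X=j)=\frac{\mu\,\nu^{j-1}}{(1+\nu)^{j+1}},\quad j\ge1 .
$$
By \eqref{gf}, the first three factorial cumulants of $X$ are $\mu$, $\nu^2-(\mu-\nu)^2$ and $2\nu^3+2(\mu-\nu)^3$. Hence its second and third cumulants are
$$
k_2=\lambda\mu(2N+1),\qquad k_3(\lambda)=\lambda\mu(\lambda-\mu+6\lambda M).
$$
The variance of $Z_n$ is $s_n^2=nk_2+\nu(\nu+1)$. In the Appendix we show that
\begin{equation}\label{ent}
-\sum_jp_j\log p_j=\frac12\log(2\pi e\,s_n^2)-\frac{k_3(\lambda)^2}{12k_2^3\,n}+o(n^{-1}).
\end{equation}

By \eqref{par}, the complementary output is obtained by exchanging $\lambda$ and $\mu$, and this does not change $k_2$. Therefore
\begin{align*}
\lim_{n\to\infty}n\,I(\lambda,\sigma_n,\tau_N)
&=\frac{\lambda N(\lambda N+1)-\mu N(\mu N+1)}{2k_2}+\frac{k_3(\mu)^2-k_3(\lambda)^2}{12k_2^3}\\
&=\frac{(\mu-\lambda)M}{\lambda\mu(2N+1)}\left(-\frac12+\frac{1+3M}{(2N+1)^2}\right).
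\end{align*}
Since $(2N+1)^2=4M+1$, this is \eqref{asym}. \qed

\appendix
\section{}

\subsection{Proof of formula \eqref{gf}}

Let $L_n$ be the Laguerre polynomial. We have $\chi_{\sigma_n}(\xi)=L_n(|\xi|^2)e^{-|\xi|^2/2}$ and $\chi_{\tau_N}(\xi)=e^{-(N+1/2)|\xi|^2}$. By \eqref{chi}, the output has the characteristic function $L_n(\mu|\xi|^2)e^{-(\nu+1/2)|\xi|^2}$. This function is radial, so the output commutes with $\n$.

For $0<s<1$ we have $s^{\n}=(1-s)^{-1}\tau_{s/(1-s)}$. The Plancherel formula for characteristic functions gives
$$
\sum_jp_js^j=\frac1{1-s}\int_0^\infty L_n(\mu r)e^{-Br}dr=\frac{(B-\mu)^n}{(1-s)B^{n+1}},\qquad B=\nu+\frac1{1-s}.
$$
Setting $s=1+w$, we obtain \eqref{gf}.

\subsection{Proof of estimate \eqref{ent}}

Expansions of this type are well known for identically distributed summands; see e.g.\ \cite{JS,BCG}. We give the argument because of the extra summand $Y$.

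Let $\phi$ be the standard normal density. For $j\in\Z$ put $x_j=(j-\mathbb EZ_n)/s_n$ and $\gamma_j=\phi(x_j)/s_n$. Uniformly in $j$,
\begin{equation}\label{edge}
s_np_j=\phi(x_j)\Bigl(1+\sum_{r=1}^{10}n^{-r/2}q_{r,n}(x_j)\Bigr)+O(n^{-11/2}).
\end{equation}
Here the $q_{r,n}$ are polynomials with bounded degrees and coefficients, and
$$
q_{1,n}(x)\to q_1(x)=\tfrac16k_3k_2^{-3/2}(x^3-3x).
$$
This is the local Edgeworth expansion \cite[Chapter~VII]{Pet}, and its usual proof applies. Write $p_j=(2\pi)^{-1}\int_{-\pi}^\pi e^{-ijt}\,\mathbb Ee^{itZ_n}dt$. Since $X$ takes the values $0$ and $1$ with positive probability, $|\mathbb Ee^{itX}|\le e^{-ct^2}$ on $[-\pi,\pi]$. So the region $|t|>n^{-1/2}\log n$ contributes $O(n^{-\infty})$. In the remaining region we expand $\log\mathbb Ee^{itZ_n}$ to order $12$ and then expand the exponential. The variable $Y$ only changes each cumulant by $O(1)$.

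Let $\Theta(t)=t\log t-t+1\ge0$. We have $\sum p_jx_j^2=1$, and Poisson summation gives $\sum\gamma_j=1+O(e^{-cn})$. Hence
$$
-\sum_jp_j\log p_j=\frac12\log(2\pi e\,s_n^2)-\sum_j\gamma_j\,\Theta(p_j/\gamma_j)+O(e^{-cn}).
$$

If $x_j^2\le8\log n$, then $\phi(x_j)\ge cn^{-4}$, and \eqref{edge} gives
$$
p_j/\gamma_j=1+n^{-1/2}q_{1,n}(x_j)+O(n^{-1}\log^Cn).
$$
Since $\Theta(1+u)=u^2/2+O(|u|^3)$, these indices contribute
$$
\frac1{2n}\int q_1^2\,\phi\,dx+o(n^{-1})=\frac{k_3^2}{12k_2^3\,n}+o(n^{-1})
$$
to the sum $\sum\gamma_j\Theta(p_j/\gamma_j)$.

For the other indices we use
$$
\gamma_j\Theta(p_j/\gamma_j)\le p_j\log(1/\gamma_j)+\gamma_j\le p_j(x_j^2+C\log n)+\gamma_j .
$$
The variables $X$ and $Y$ have exponential moments. By Chernoff's bound, the set $x_j^2>8\log n$ has mass $O(n^{-4})$ for $(p_j)$, and the same is true for $(\gamma_j)$. As $\sum p_jx_j^4$ is bounded, the Cauchy--Schwarz inequality shows that these indices contribute $O(n^{-2})$. This proves \eqref{ent}.

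\end{document}
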